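\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Top}{{\mathbb M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\dense}{dense}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{A short proof of the maximal estimate\\
for pseudo-differential operators\\
with homogeneous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification}\ \
Primary 42B20\,; Secondary 42A20, 47G30.

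\begin{abstract}
We give a short proof of Sawano's weak $L^2$ estimate for maximally
modulated pseudo-differential operators with homogeneous symbols, a result
which contains the theorems of Carleson and Sj\"olin. We apply the adjoint
of the linearized operator to a bounded function, decompose the result by
density, and expand the square of the $L^2$ norm of each piece. Up to an
elementary error, the expansion contains only one inner product for each
tree. No model operator, size lemma, separation of trees or exceptional set
is needed. The $L^p$ estimate for $1<p<\infty$ follows from the same
decomposition.
\end{abstract}

\section{Introduction}

Let $a\in C^\infty(\R^n\times(\R^n\setminus\{0\}))$ be a homogeneous symbol
of order zero, in the sense that
\begin{equation}\label{eq:symbol}
c_{\alpha,\beta}(a):=\sup_{x\in\R^n,\,\xi\ne0}
|\xi|^{|\alpha|-|\beta|}|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|<\infty
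\end{equation}
for all multiindices $\alpha,\beta$. On the space $\cS_0$ of Schwartz
functions all of whose moments vanish, put
\[
a(x,D)f(x):=\int_{\R^n}a(x,\xi)e^{2\pi ix\cdot\xi}\cF f(\xi)\,d\xi .
\]
We suppose throughout that the formal adjoint satisfies
$a(x,D)^\sharp1=0$. Under these hypotheses Grafakos and Torres \cite{GT}
proved that
\begin{equation}\label{eq:GT}
\|a(x,D)f\|_2\lesssim\|f\|_2\qquad(f\in\cS_0),
\end{equation}
so that $a(x,D)$ extends to $L^2$. The condition on the adjoint enters this
paper only through (\ref{eq:GT}). The constants implicit in $\lesssim$ and
$\simeq$ depend only on $n$, on the numbers $c_{\alpha,\beta}(a)$, and on
any parameter shown as a subscript. We write
$M_\xi f(x):=e^{2\pi i\xi\cdot x}f(x)$.

Our purpose is to give a simple proof of the following theorem of Sawano
\cite[Theorem 1.1]{Sa}.

\begin{theorem}\label{thm:main}
For all $f\in L^2(\R^n)$ and $\lambda>0$,
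\[
\left|\left\{x\in\R^n\,:\,
\sup_{\xi\in\Q^n}|M_{-\xi}a(x,D)M_\xi f(x)|>\lambda\right\}\right|
\lesssim\frac{\|f\|_2^2}{\lambda^2}.
\]
\end{theorem}

The case $n=1$, $a(x,\xi)={\rm sgn}\,\xi$ is Carleson's theorem \cite{Ca},
and the case of homogeneous multipliers is due to Sj\"olin \cite{Sj}. We
assume neither. Besides (\ref{eq:GT}), we quote only the Hardy--Littlewood
maximal theorem and the classical bound for maximal truncations of an
unmodulated singular integral, which is recalled in
Section~\ref{sec:kernel}.

There are two known routes to Theorem \ref{thm:main}. Sawano follows Lacey
and Thiele \cite{LT} and Pramanik and Terwilleger \cite{PT}. One averages to
reach a model operator, and then combines a density lemma, a size lemma and
a tree lemma. The other route is that of Fefferman \cite{Fe} and Lie
\cite{Lie}, by which Zorin-Kranich \cite{ZK} and Becker, van Doorn,
Jamneshan, Srivastava and Thiele \cite{BDJST} obtained much more general
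theorems. It needs no size lemma, but the tiles must be sorted into
antichains and forests of well separated trees. Two recent works strengthen
Carleson's theorem in other directions. Di Plinio \cite{DP} treats
UMD-valued functions on the line, by way of a new size lemma. The preprint
\cite{OA}, of which we know only the statement, concerns Fourier series in
$L\log L$.

Our proof uses only density and the estimate for a single tree. By duality
we must bound $\|h\|_2^2$ by $|E|$, where $h$ is the adjoint of the
linearized operator applied to a function $g$ with $|g|\le\chi_E$. The part
of $h$ of density $\delta$ is a sum over trees, whose top cubes $I_t$ have
total volume at most $2|E|/\delta$. In the square of its norm we pair each
scale with the scales not exceeding it. Apart from an elementary error,
\emph{everything that is then paired with a given tree lies in $3^n$ trees
with the same top frequency and the same top scale}. Since $g$ is bounded,
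each of these trees contributes a function of norm
$O(\delta|I_t|^{1/2})$. The total is therefore
$O(\delta^2\sum_t|I_t|)=O(\delta|E|)$, and the norms can be summed over
$\delta$.

Several ingredients are borrowed. Expanding the square of the adjoint of a
linearized maximal operator is the method of Kolmogorov, Seliverstov and
Plessner \cite[Chapter XIII]{Zy}. The decomposition by density, the count of
maximal tiles and the tree estimate (Lemmas \ref{lem:density} and
\ref{lem:tree}) are variants of arguments of Fefferman \cite{Fe}; see also
\cite{LT,ZK}. Demeter's survey \cite{De} presents them in the Walsh model,
together with the remark that a point needs only one tree at each level.
Pairing a scale with the smaller ones is familiar from the proof of the size
lemma in \cite{LT}. Proposition \ref{prop:Cotlar} is a standard estimate and
has a counterpart in \cite{Sa}. What we have not found in the literature is
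the argument of Section \ref{sec:conclusion}, which replaces both the size
lemma and the forest estimate.

Section \ref{sec:prelim} fixes the notation and records the kernel bounds.
Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to a dual
estimate, and Section \ref{sec:Cotlar} contains the Cotlar type estimate.
The proof is completed in Section \ref{sec:proofs}. Section \ref{sec:Lp},
which is not needed for Theorem \ref{thm:main}, treats $L^p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations on cubes and tiles}

For $x\in\R^n$ we let $|x|:=\max_i|x_i|$ and
$Q(x,r):=\{y\,:\,|y-x|\le r\}$. Dyadic cubes are half-open. A dyadic cube
$I$ has center $c(I)$ and side-length $\ell(I)$, and $3I$ is the union of
$I$ and its $3^n-1$ dyadic neighbours of the same size. We write $I_k(x)$
for the dyadic cube of side-length $2^k$ containing $x$. The
Hardy--Littlewood maximal operator is denoted by $\cM$, and
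$\langle f,g\rangle:=\int f\overline g$.

\begin{definition}
A tile is a product $s=I_s\times\omega_s$ of dyadic cubes with
$\ell(I_s)\ell(\omega_s)=1$. We write $s\le t$ if $I_s\subset I_t$ and
$\omega_s\supset\omega_t$.
\end{definition}

Since dyadic cubes are nested, two tiles which intersect are comparable.

\subsection{Notations on auxiliary functions}

Choose a smooth $\Phi$ with $\chi_{Q(0,1)}\le\Phi\le\chi_{Q(0,2)}$ and let
$\Psi:=\Phi-\Phi(2\,\cdot)$. Then $\Psi\ge0$ is supported in
$\{1/2\le|\zeta|\le2\}$, and $\sum_{k\in\Z}\Psi(2^k\zeta)=1$ for
$\zeta\ne0$. For $k\in\Z$ set
\[
w_k(u):=\frac{2^{-kn}}{(1+2^{-k}|u|)^{n+2}},\qquad
v_k(u):=(1+2^{-k}|u|)\,w_k(u).
\]
Both functions change by at most a constant factor when $u$ is moved by at
most $2^k$. Moreover
\begin{equation}\label{eq:weights}
\|v_k\|_1\lesssim1,\qquad v_k*|f|\lesssim\cM f,\qquad
w_k*w_l\lesssim w_k\quad(l\le k).
\end{equation}
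The last bound is clear at points $u$ with $|u|\le2^k$. If $|u|>2^k$, one of
the two factors in the convolution is evaluated at a point of norm at least
$|u|/2$, where it is $\lesssim2^{2k}|u|^{-n-2}\simeq w_k(u)$, and we
integrate the other.

\subsection{Integral kernel of $a(x,D)$}\label{sec:kernel}

The part of $a(x,D)$ at spatial scale $2^k$ has the kernel
\[
K_k(x,y):=\int_{\R^n}a(x,\zeta)\Psi(2^k\zeta)e^{2\pi i(x-y)\cdot\zeta}\,d\zeta .
\]
Using (\ref{eq:symbol}) and integrating by parts up to $n+2$ times, we get
\begin{equation}\label{eq:kernel}
|K_k(x,y)|+2^k|\nabla_{x,y}K_k(x,y)|\lesssim w_k(x-y).
\end{equation}
For a finite set $\Lambda\subset\Z$ let $U_\Lambda$ be the integral operator
with kernel $K:=\sum_{k\in\Lambda}K_k$. Then
$U_\Lambda=a(x,D)\circ m(D)$, where
$m:=\sum_{k\in\Lambda}\Psi(2^k\cdot)$ takes values in $[0,1]$. Hence
(\ref{eq:GT}) gives $\|U_\Lambda f\|_2\lesssim\|f\|_2$ and
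\begin{equation}\label{eq:limit}
\lim_{L\to\infty}\|U_{\Z\cap[-L,L]}f-a(x,D)f\|_2=0\qquad(f\in L^2).
\end{equation}
Summing (\ref{eq:kernel}) over $k$ gives
\[
|K(x,y)|\lesssim|x-y|^{-n},\qquad
|\nabla_{x,y}K(x,y)|\lesssim|x-y|^{-n-1}.
\]
An $L^2$-bounded operator whose kernel obeys these two bounds has maximal
truncations bounded on $L^r$ for $1<r<\infty$
\cite[Chapter I, \S7]{St}. That is, uniformly in $\Lambda$,
\begin{equation}\label{eq:CZ}
\|U_*f\|_r\lesssim_r\|f\|_r,\qquad
U_*f(z):=\sup_{\varepsilon>0}
\left|\int_{|z-y|>\varepsilon}K(z,y)f(y)\,dy\right|.
\end{equation}
(Truncating along cubes instead of balls costs only $O(\cM f)$.) For Theorem
\ref{thm:main} we need just $r=2$.

\section{Linearization and reduction of Theorem \ref{thm:main}}
\label{sec:reduction}

We fix the following data, on which no constant will depend:
\begin{itemize}
\item a finite nonempty set $\Lambda\subset\Z$ whose distinct elements differ
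by at least $6$;
\item a measurable mapping $N:\R^n\to\R^n$ with finite range;
\item a bounded measurable set $E$ and a measurable function $g$ with
$|g|\le1$.
\end{itemize}
We give $E\times\Lambda$ the product of Lebesgue measure and counting
measure. All its subsets considered below are measurable.

\begin{definition}
For $(x,k)\in E\times\Lambda$ and $\Gamma\subset E\times\Lambda$ define
\[
\varphi_{x,k}(y):=\overline{K_k(x,y)}\,e^{2\pi iN(x)\cdot(y-x)},\qquad
h_\Gamma:=\sum_{k\in\Lambda}\int_E\chi_\Gamma(x,k)g(x)\varphi_{x,k}\,dx .
\]
\end{definition}

\begin{theorem}[Basic estimate]\label{thm:basic}
We have $\|h_{E\times\Lambda}\|_2\lesssim|E|^{1/2}$.
\end{theorem}

Let us see that this implies Theorem \ref{thm:main}. For an operator $V$ and
a finite set $\Xi\subset\Q^n$ write
$V^\Xi f:=\max_{\xi\in\Xi}|M_{-\xi}VM_\xi f|$. Given $f\in L^2$, let $-N(x)$
be the first element of $\Xi$, in some fixed order, which attains the
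maximum for $V=U_\Lambda$ at $x$. Then
$U_\Lambda^\Xi f(x)=|\sum_{k\in\Lambda}\langle f,\varphi_{x,k}\rangle|$ on
$E$. For a suitable unimodular $g$ we therefore have
\begin{equation}\label{eq:dual}
\int_EU_\Lambda^\Xi f=\langle f,h_{E\times\Lambda}\rangle
\lesssim|E|^{1/2}\|f\|_2 .
\end{equation}
Split $\Z\cap[-L,L]$ into its residue classes modulo $6$, add the six
estimates, and let $L\to\infty$ by (\ref{eq:limit}). Then let $\Xi$ increase
to $\Q^n$. We obtain
\[
\int_E\sup_{\xi\in\Q^n}|M_{-\xi}a(x,D)M_\xi f|\lesssim|E|^{1/2}\|f\|_2 .
\]
If $E$ is a bounded subset of the level set in Theorem \ref{thm:main}, the
left side is at least $\lambda|E|$. Thus
$|E|\lesssim\lambda^{-2}\|f\|_2^2$, and Theorem \ref{thm:main} follows.

The next lemma contains all the orthogonality between different frequencies
that we shall use.

\begin{lemma}\label{lem:pair}
Let $(x,k),(y,l)\in E\times\Lambda$ with $l\le k$. Then
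\[
|\langle\varphi_{x,k},\varphi_{y,l}\rangle|\lesssim w_k(x-y).
\]
If this inner product is not zero, then
\begin{align}
|N(x)-N(y)|&\le4\cdot2^{-l},\label{eq:near}\\
|N(x)-N(y)|&>\tfrac14\cdot2^{-l}\qquad\text{provided }l<k.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from (\ref{eq:kernel}) and (\ref{eq:weights}). Next,
\[
\cF\varphi_{x,k}(\zeta)=
\overline{a(x,\zeta-N(x))}\,\Psi(2^k(\zeta-N(x)))\,e^{-2\pi ix\cdot\zeta}.
\]
So if the inner product is not zero, there is a $\zeta$ with
$|\zeta-N(x)|\le2\cdot2^{-k}$ and
$\frac12\cdot2^{-l}\le|\zeta-N(y)|\le2\cdot2^{-l}$. This gives
(\ref{eq:near}). It also gives (\ref{eq:far}), because $l<k$ forces
$2^{-k}\le2^{-l}/64$.
\end{proof}

\section{Cotlar type estimate}\label{sec:Cotlar}

On a range of scales which cannot distinguish $N(x)$ from $\xi$, nor $x$
from $z$, we may replace the former by the latter.

\begin{proposition}\label{prop:Cotlar}
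Let $k_0\le k_1$ be integers, $x\in E$ and $z,\xi\in\R^n$. Suppose that
$|x-z|\le2^{k_0}$ and $|N(x)-\xi|\le5\cdot2^{-k_1}$. Then, for $f\in L^r$
with $1<r<\infty$,
\[
\left|\sum_{k\in\Lambda\cap[k_0,k_1]}\langle f,\varphi_{x,k}\rangle\right|
\lesssim U_*(M_{-\xi}f)(z)+\cM f(z).
\]
\end{proposition}

\begin{proof}
With $f_0:=M_{-\xi}f$ we have
\[
e^{-2\pi i\xi\cdot x}\langle f,\varphi_{x,k}\rangle
=\int K_k(x,y)e^{2\pi i(N(x)-\xi)\cdot(x-y)}f_0(y)\,dy .
\]
For $k_0\le k\le k_1$, the mean value theorem and (\ref{eq:kernel}) yield
\begin{align*}
&|K_k(x,y)e^{2\pi i(N(x)-\xi)\cdot(x-y)}-K_k(z,y)|\\
&\qquad\lesssim2^{k_0-k}w_k(z-y)+2^{-k_1}|x-y|\,w_k(x-y)\\
&\qquad\lesssim(2^{k_0-k}+2^{k-k_1})\,v_k(z-y).
\end{align*}
The coefficients have a bounded sum over $k_0\le k\le k_1$. By
(\ref{eq:weights}), it remains to estimate the integral of $f_0$ against
\[
\sum_{k\in\Lambda\cap[k_0,k_1]}K_k(z,\cdot)
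=K^{(k_0)}(z,\cdot)-K^{(k_1+1)}(z,\cdot),\qquad
K^{(j)}:=\sum_{k\in\Lambda,\,k\ge j}K_k .
\]
For this it suffices to note that
\[
|K^{(j)}(z,y)-\chi_{\{|z-y|>2^j\}}K(z,y)|\lesssim w_j(z-y).
\]
Indeed, the left side is $\lesssim\sum_{k\ge j}2^{-kn}$ when
$|z-y|\le2^j$, and it is $\lesssim\sum_{k<j}2^{2k}|z-y|^{-n-2}$ otherwise.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:basic}}
\label{sec:proofs}

By Section \ref{sec:reduction}, only Theorem \ref{thm:basic} has to be
proved.

\subsection{Density}

For a tile $s$ let $E_s:=E\cap I_s\cap N^{-1}[\omega_s]$. There are
countably many tiles, so we may delete from $E$ all the sets $E_s$ of measure
zero. This changes no $|E_s|$ and no $h_\Gamma$.

\begin{definition}\label{def:dense}
The density of $(x,k)\in E\times\Lambda$ is
\[
\dense(x,k):=\sup\left\{\frac{|E_s|}{|I_s|}\,:\,
I_s\supset I_k(x),\ \omega_s\subset Q(N(x),11\cdot2^{-k})\right\}.
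\]
For $\delta\in\{1,\frac12,\frac14,\dots\}$ let
\[
\Gamma_\delta:=\{(x,k)\in E\times\Lambda\,:\,\delta/2<\dense(x,k)\le\delta\}.
\]
\end{definition}

The density lies in $(0,1]$; for positivity, take the tile with
$I_s=I_k(x)$ and $N(x)\in\omega_s$. It depends only on $I_k(x)$ and $N(x)$,
and hence takes finitely many values. So finitely many of the sets
$\Gamma_\delta$ partition $E\times\Lambda$. By the triangle inequality,
Theorem \ref{thm:basic} is a consequence of the following.

\begin{proposition}\label{prop:level}
We have $\|h_{\Gamma_\delta}\|_2^2\lesssim\delta|E|$.
\end{proposition}

From now on $\delta$ is fixed. The \emph{shadow} $\sh(\Gamma)$ of
$\Gamma\subset E\times\Lambda$ is its projection to $E$. We call $\Gamma$
\emph{convex} if, for each $x$, the set $\{k\,:\,(x,k)\in\Gamma\}$ is the
intersection of $\Lambda$ with an interval. The set $\Gamma_\delta$ is
convex, because $\dense(x,k)$ is non-increasing in $k$. For
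$x\in\sh(\Gamma_\delta)$ put
\[
\kappa(x):=\max\{k\,:\,(x,k)\in\Gamma_\delta\}.
\]
Finally, let $\Top$ be the set of maximal elements among the tiles $s$ with
$|E_s|>\delta|I_s|/2$, and write $\xi_t:=c(\omega_t)$ for $t\in\Top$.

\begin{lemma}[Density lemma]\label{lem:density}
The sets $E_t$, $t\in\Top$, are disjoint, and
\[
\sum_{t\in\Top}|I_t|\le\frac{2|E|}{\delta}.
\]
There is a measurable mapping $x\mapsto t(x)$ from $\sh(\Gamma_\delta)$ to
$\Top$ such that
\begin{equation}\label{eq:top}
I_{\kappa(x)}(x)\subset I_{t(x)},\qquad
|N(x)-\xi_{t(x)}|\le11\cdot2^{-\kappa(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Distinct maximal tiles are incomparable, hence disjoint. So the sets $E_t$
are disjoint, and we may sum the inequalities $|I_t|\le2|E_t|/\delta$.

If $x\in\sh(\Gamma_\delta)$, some tile $s$ in the definition of
$\dense(x,\kappa(x))$ has $|E_s|>\delta|I_s|/2$. Every tile with the latter
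property has $|I_s|<2|E|/\delta$, so $s\le t$ for some $t\in\Top$. This $t$
satisfies (\ref{eq:top}). Let $t(x)$ be the first tile satisfying
(\ref{eq:top}) in a fixed enumeration of $\Top$.
\end{proof}

\subsection{Trees and the partition $\cJ$}

\begin{definition}
For a dyadic cube $I$ and $\xi\in\R^n$, the tree with top $(I,\xi)$ is the
convex set
\[
\T(I,\xi):=\{(x,k)\in\Gamma_\delta\,:\,
I_k(x)\subset I,\ |N(x)-\xi|\le5\cdot2^{-k}\}.
\]
\end{definition}

Here $(I,\xi)$ is arbitrary; it need not come from a tile of $\Top$.

\begin{lemma}[Tree lemma]\label{lem:tree}
We have $|\sh(\T(I,\xi))|\lesssim\delta|I|$. If $\Gamma\subset\T(I,\xi)$ is
convex and $1<q<\infty$, then
\[
\|h_\Gamma\|_q\lesssim_q\delta|I|^{1/q}.
\]
\end{lemma}

\begin{proof}
Write $\T:=\T(I,\xi)$, which we may assume nonempty. Let $\cJ$ consist of
the maximal dyadic subcubes of $I$ that contain none of the cubes $I_k(x)$,
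$(x,k)\in\T$. As $\Lambda$ is finite, $\cJ$ is a partition of $I$, and
$I\notin\cJ$.

Let $J\in\cJ$ and let $\hat J$ be its dyadic parent. If $(x,k)\in\T$ and
$x\in J$, then $I_k(x)$ meets $J$ without being contained in it. Hence
\begin{equation}\label{eq:leaf}
2^k\ge\ell(\hat J),\qquad N(x)\in Q(\xi,5/\ell(\hat J)).
\end{equation}
The cube $Q(\xi,5/\ell(\hat J))$ meets at most $11^n$ dyadic cubes $\omega$
of side-length $1/\ell(\hat J)$. By the maximality of $J$, there is
$(y,l)\in\T$ with $I_l(y)\subset\hat J$. Each of these $\omega$ then
satisfies
\[
\omega\subset Q(\xi,6\cdot2^{-l})\subset Q(N(y),11\cdot2^{-l}).
\]
So the tile $\hat J\times\omega$ occurs in the definition of $\dense(y,l)$,
and $|E_{\hat J\times\omega}|\le\delta|\hat J|$. By (\ref{eq:leaf}) the sets
$E_{\hat J\times\omega}$ cover $J\cap\sh(\T)$. Therefore
\begin{equation}\label{eq:thin}
|J\cap\sh(\T)|\le22^n\delta|J| .
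\end{equation}
Summing over $J$ proves the first assertion.

Now let $f\in L^{q'}$ and $F:=U_*(M_{-\xi}f)+\cM f$. For
$x\in J\cap\sh(\Gamma)$ the set $\{k\,:\,(x,k)\in\Gamma\}$ has the form
$\Lambda\cap[k_0,k_1]$ with $(x,k_0),(x,k_1)\in\T$. Thus
$2^{k_0}\ge\ell(J)$ by (\ref{eq:leaf}), and
$|N(x)-\xi|\le5\cdot2^{-k_1}$. So Proposition \ref{prop:Cotlar} applies with
every $z\in J$. Together with (\ref{eq:thin}), (\ref{eq:CZ}) and $|g|\le1$,
it gives
\[
|\langle f,h_\Gamma\rangle|
\lesssim\sum_{J\in\cJ}|J\cap\sh(\T)|\inf_JF
\lesssim\delta\int_IF
\lesssim_q\delta|I|^{1/q}\|f\|_{q'} .\qedhere
\]
\end{proof}

The first assertion of the tree lemma controls the interaction of a single
$\varphi_{x,k}$ with all the scales $l\le k$.

\begin{lemma}\label{lem:single}
For every $(x,k)\in E\times\Lambda$,
\[
\sum_{l\in\Lambda,\,l\le k}\int_E\chi_{\Gamma_\delta}(y,l)\,
(1+2^{-k}|x-y|)\,|\langle\varphi_{x,k},\varphi_{y,l}\rangle|\,dy
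\lesssim\delta .
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:pair}. The integrand is $\lesssim v_k(x-y)$. For each
$y$ at most two values of $l$ contribute: $l=k$, and at most one $l<k$,
since (\ref{eq:near}) and (\ref{eq:far}) confine $2^{-l}$ to a range of
ratio $16<64$. By (\ref{eq:near}), every contributing $(y,l)$ belongs to
$\T(I_k(y),N(x))$. Summing over the dyadic cubes $I$ of side-length $2^k$,
we bound the left side by a constant times
\[
\sum_{I}|\sh(\T(I,N(x)))|\sup_{y\in I}v_k(x-y)
\lesssim\delta\|v_k\|_1\lesssim\delta .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:basic}}
\label{sec:conclusion}

We now prove Proposition \ref{prop:level}. Write
$h_{\Gamma_\delta}=\sum_{k\in\Lambda}h_k$, where $h_k$ is the contribution
of the scale $k$. Then
\[
\|h_{\Gamma_\delta}\|_2^2
=2\,{\rm Re}\,S-\sum_k\|h_k\|_2^2\le2|S|,\qquad
S:=\sum_{l\le k}\langle h_k,h_l\rangle .
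\]
The number $S$ is the absolutely convergent integral of
\[
g(x)\overline{g(y)}\langle\varphi_{x,k},\varphi_{y,l}\rangle
\]
over all $(x,k),(y,l)\in\Gamma_\delta$ with $l\le k$. We write $S=S_1+S_2$,
where $S_1$ is the part in which $k=\kappa(x)$ or $y\notin3I_{t(x)}$.

\medskip
\noindent{\it Estimate of $S_1$.}
If $y\notin3I_{t(x)}$, then $|x-y|\ge2^{\kappa(x)}$ by (\ref{eq:top}). So in
both of the cases making up $S_1$ we have
$1+2^{-k}|x-y|\ge2^{\kappa(x)-k}$. Lemma \ref{lem:single} yields
\[
|S_1|\lesssim\delta\int_{\sh(\Gamma_\delta)}
\sum_{k\le\kappa(x)}2^{k-\kappa(x)}\,dx\le2\delta|E| .
\]

\medskip
\noindent{\it Estimate of $S_2$.}
For $t\in\Top$ define
\[
\Gamma^t:=\{(x,k)\in\Gamma_\delta\,:\,t(x)=t,\ k<\kappa(x)\},\qquad
\T^t:=\bigcup_I\T(I,\xi_t),
\]
where the disjoint union is over the $3^n$ dyadic cubes $I\subset3I_t$ with
$\ell(I)=\ell(I_t)$. If $(x,k)\in\Gamma^t$, then $k\le\kappa(x)-6$, and
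(\ref{eq:top}) gives
\begin{equation}\label{eq:inside}
I_k(x)\subset I_t,\qquad|N(x)-\xi_t|\le\tfrac{11}{64}\cdot2^{-k}.
\end{equation}
In particular $\Gamma^t$ is a convex subset of $\T(I_t,\xi_t)$.

Let $(x,k)\in\Gamma^t$ and $(y,l)\in\Gamma_\delta$ satisfy
$\langle\varphi_{x,k},\varphi_{y,l}\rangle\ne0$. We claim that
\begin{equation}\label{eq:key}
l\le k\ \text{ and }\ y\in3I_t
\quad\Longleftrightarrow\quad(y,l)\in\T^t .
\end{equation}
Assume the left side. Then $2^l\le\ell(I_t)$, and (\ref{eq:near}) and
(\ref{eq:inside}) give
\[
|N(y)-\xi_t|\le4\cdot2^{-l}+\tfrac{11}{64}\cdot2^{-k}\le5\cdot2^{-l}.
\]
Hence $(y,l)\in\T^t$. Conversely, assume $(y,l)\in\T^t$. Then $y\in3I_t$. If
we had $l>k$, then $l\ge k+6$, and so
\[
|N(x)-N(y)|\le\tfrac{11}{64}\cdot2^{-k}+5\cdot2^{-l}\le\tfrac14\cdot2^{-k}.
\]
This contradicts (\ref{eq:far}) with the roles of $(x,k)$ and $(y,l)$
exchanged. The claim is proved.

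The right side of (\ref{eq:key}) involves $(x,k)$ only through $t$.
Therefore the integral defining $S_2$ factors:
\[
S_2=\sum_{t\in\Top}\langle h_{\Gamma^t},h_{\T^t}\rangle .
\]
By Lemma \ref{lem:tree} with $q=2$, both $h_{\Gamma^t}$ and $h_{\T^t}$ have
$L^2$ norm $\lesssim\delta|I_t|^{1/2}$. By Lemma \ref{lem:density},
\[
|S_2|\lesssim\delta^2\sum_{t\in\Top}|I_t|\le2\delta|E| .
\]
This proves Proposition \ref{prop:level}, and with it Theorems
\ref{thm:basic} and \ref{thm:main}. \qed

\section{Extension to $L^p$}\label{sec:Lp}

The same decomposition gives the analogue of Hunt's theorem \cite{Hu}. This
is \cite[Theorem 6.1]{Sa}, for whose proof Sawano refers to the method of
\cite{GTT}.

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$. For all $f\in L^2\cap L^p$,
\[
\left\|\sup_{\xi\in\Q^n}|M_{-\xi}a(x,D)M_\xi f|\right\|_p\lesssim_p\|f\|_p .
\]
\end{theorem}

\begin{proof}
We first show that
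\begin{equation}\label{eq:crude}
\|h_{\Gamma_\delta}\|_q\lesssim_q|E|^{1/q}\qquad(1<q<\infty).
\end{equation}
Let $f\in L^{q'}$, fix $1<r<q'$ and put $\cM_rf:=(\cM(|f|^r))^{1/r}$. The
set $\Gamma_\delta$ is the disjoint union of the sets $\Gamma^t$ and the
graph of $\kappa$. By (\ref{eq:kernel}) and (\ref{eq:weights}) we have
$|\langle f,\varphi_{x,\kappa(x)}\rangle|\lesssim\cM f(x)$. For
$(x,k)\in\Gamma^t$ and $y\notin3I_t$ we have
$w_k(x-y)\le2^{k-\kappa(x)}v_k(x-y)$, whence
\[
|\langle f\chi_{\R^n\setminus3I_t},\varphi_{x,k}\rangle|
\lesssim2^{k-\kappa(x)}\cM f(x).
\]
Together these terms contribute $O(\int_E\cM f)$ to
$\langle f,h_{\Gamma_\delta}\rangle$. For the remaining terms we use Lemma
\ref{lem:tree} with the exponent $r'$, and $\delta|I_t|<2|E_t|$:
\[
|\langle f\chi_{3I_t},h_{\Gamma^t}\rangle|
\lesssim_r\delta|I_t|\left(\frac1{|I_t|}\int_{3I_t}|f|^r\right)^{1/r}
\lesssim\int_{E_t}\cM_rf .
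\]
The sets $E_t\subset E$ are disjoint. So
\[
|\langle f,h_{\Gamma_\delta}\rangle|\lesssim_r\int_E\cM_rf
\lesssim_{q,r}|E|^{1/q}\|f\|_{q'},
\]
which proves (\ref{eq:crude}).

Given $p$, write $1/p'=\theta/2+(1-\theta)/q$ with $0<\theta<1$ and
$1<q<\infty$. H\"older's inequality, Proposition \ref{prop:level} and
(\ref{eq:crude}) give
$\|h_{\Gamma_\delta}\|_{p'}\lesssim_p\delta^{\theta/2}|E|^{1/p'}$. Summing
over $\delta$ and arguing as in (\ref{eq:dual}), we get
\[
\int_EU_\Lambda^\Xi f\lesssim_p|E|^{1/p'}\|f\|_p\qquad(f\in L^p).
\]
Thus the sublinear operator $U_\Lambda^\Xi$ is of weak type $(p,p)$ for
every $1<p<\infty$. By the Marcinkiewicz interpolation theorem it is bounded
on every such $L^p$, uniformly in $\Lambda$ and $\Xi$. To finish, add the
six residue classes, apply Fatou's lemma along a subsequence for which
(\ref{eq:limit}) gives almost everywhere convergence for each $M_\xi f$,
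$\xi\in\Xi$, and let $\Xi$ increase to $\Q^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDJST}
L.~Becker, F.~van Doorn, A.~Jamneshan, R.~Srivastava and C.~Thiele,
Carleson operators on doubling metric measure spaces, arXiv:2508.05563.

\bibitem{Ca}
L.~Carleson, On convergence and growth of partial sums of Fourier series,
Acta Math. {\bf 116} (1966), 135--157.

\bibitem{De}
C.~Demeter, A guide to Carleson's theorem, arXiv:1210.0886.

\bibitem{DP}
F.~Di Plinio, Carleson's theorem in every UMD space, arXiv:2612.09966.

\bibitem{Fe}
C.~Fefferman, Pointwise convergence of Fourier series,
Ann. of Math. {\bf 98} (1973), 551--571.

\bibitem{GTT}
L.~Grafakos, T.~Tao and E.~Terwilleger, $L^p$ bounds for a maximal dyadic
sum operator, Math. Z. {\bf 246} (2004), 321--337.

\bibitem{GT}
L.~Grafakos and R.~H.~Torres, Pseudodifferential operators with homogeneous
symbols, Michigan Math. J. {\bf 46} (1999), 261--269.

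\bibitem{Hu}
R.~A.~Hunt, On the convergence of Fourier series, in: Orthogonal Expansions
and their Continuous Analogues, Southern Illinois Univ. Press, 1968,
235--255.

\bibitem{LT}
M.~Lacey and C.~Thiele, A proof of boundedness of the Carleson operator,
Math. Res. Lett. {\bf 7} (2000), 361--370.

\bibitem{Lie}
V.~Lie, The polynomial Carleson operator,
Ann. of Math. {\bf 192} (2020), 47--163.

\bibitem{OA}
OpenAI, Almost-everywhere Fourier convergence in $L\log L$, preprint, 2026,
github.com/openai/math.

\bibitem{PT}
M.~Pramanik and E.~Terwilleger, A weak $L^2$ estimate for a maximal dyadic
sum operator on $\R^n$, Illinois J. Math. {\bf 47} (2003), 775--813.

\bibitem{Sa}
Y.~Sawano, Maximal operator for pseudo-differential operators with
homogeneous symbols, arXiv:0809.2313.

\bibitem{Sj}
P.~Sj\"olin, Convergence almost everywhere of certain singular integrals and
multiple Fourier series, Ark. Mat. {\bf 9} (1971), 65--90.

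\bibitem{St}
E.~M.~Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals, Princeton Univ. Press, 1993.

\bibitem{ZK}
P.~Zorin-Kranich, Maximal polynomial modulations of singular integrals,
Adv. Math. {\bf 386} (2021), 107832; arXiv:1711.03524.

\bibitem{Zy}
A.~Zygmund, Trigonometric Series, Vol.~II, Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
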